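\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Vortex sheets with singular memory]{Concentration-cancellation for
vortex sheets of mixed sign in two-dimensional flows with singular memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two-dimensional Euler and Navier--Stokes equations with a singular
memory term, such as Basset friction or a Caputo time derivative. For initial
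data with finite energy whose vorticity is an arbitrary signed measure, we prove
that every limit obtained by smoothing the data and removing the viscosity is a
global weak solution, however weak the memory. We also prove that smooth data
give a unique global smooth solution, with bounds independent of the viscosity.
The proofs use the energy dissipated by the memory, which pins concentrations to
fixed points, and a Gronwall inequality for a logarithmic modulus of continuity.

\medskip\noindent
\emph{MSC 2020}: Primary 35Q31; Secondary 35D30, 35R11, 45K05, 76B03, 76B47.

\smallskip\noindent
\emph{Key Words and Phrases}: vortex sheet, concentration-cancellation,
inviscid limit, time-fractional Euler equations, Basset friction.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns rough solutions, and their approximation by smooth ones, for
the equations of incompressible flow with memory,
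\begin{equation}\label{eq:main}
\beta\,\partial_tu+\partial_t\bigl(k*(u-u_0)\bigr)+\nabla\cdot(u\otimes u)
 +\nabla p=\nu\Delta u,\qquad\nabla\cdot u=0,
\end{equation}
for $x\in\T^2=\R^2/\mathbb{Z}^2$ and $t>0$. Here $\beta\ge0$ and $\nu\ge0$ are
constants, and $(k*\phi)(t)=\int_0^tk(t-s)\phi(s)\,ds$. If $\beta>0$ we require
$u(0)=u_0$; if $\beta=0$ the initial velocity enters through the memory term
alone. The kernel $k:(0,\infty)\to(0,\infty)$ is assumed to be nonincreasing and
locally absolutely continuous, with
\begin{equation}\label{eq:k}
K(T)=\int_0^Tk(t)\,dt<\infty\quad\text{for all $T>0$},
\qquad\lim_{t\to0}k(t)=\infty.
\end{equation}
We write $m=-k'\ge0$, and $\omega=\curl u=\partial_1u_2-\partial_2u_1$ for the
vorticity. Our main interest is in \emph{vortex sheet} data,
\begin{equation}\label{eq:data}
u_0\in L_2(\T^2)^2,\qquad\nabla\cdot u_0=0,\qquad\omega_0=\curl u_0\in\M(\T^2),
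\end{equation}
where $\M$ is the space of finite signed measures with the total variation norm.

Examples of \eqref{eq:main} include
\begin{itemize}
\item flow with Basset-type friction, when $\beta=1$ and
$k(t)=\varepsilon t^{-1/2}$, the kernel produced by an unsteady Stokes layer at
the bottom of a fluid \cite{DutykhDias,LiuOrfila};
\item the time-fractional Navier--Stokes equations \cite{CNP,ZhouPeng} and, for
$\nu=0$, the time-fractional Euler equations, when $\beta=0$ and
$k(t)=t^{-\alpha}/\Gamma(1-\alpha)$ with $0<\alpha<1$;
\item very weak perturbations of the classical equations, such as $\beta=1$ and
$k(t)=\varepsilon\log(1+1/t)$ with any $\varepsilon>0$.
\end{itemize}
The memory term contains no spatial derivatives and need not smooth the flow:
every steady Euler flow $u=u_0$ solves \eqref{eq:main} with $\nu=0$. What it
does provide is the energy bound
\begin{equation}\label{eq:D}
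\int_0^T\Bigl(k(t)\|u(t)-u_0\|^2+\int_0^tm(t-s)\|u(t)-u(s)\|^2\,ds\Bigr)dt
\le\bigl(\beta+K(T)\bigr)\|u_0\|^2,
\end{equation}
where $\|\cdot\|$ is the $L_2$-norm. To see its effect, let $U\ne0$ be a smooth
circular vortex supported in the unit disc and put
\begin{equation}\label{eq:blob}
u(x,t)=c+r^{-1}U\bigl((x-ct)/r\bigr),\qquad c\in\R^2,\quad0<r<1/4.
\end{equation}
These fields solve the classical Euler equations, and their energy and vorticity
mass are bounded independently of $r$. If $0<|c|T\le1/2$ and $\tau=2r/|c|<T$,
then the left side of \eqref{eq:D} is at least $2\|U\|^2(T-\tau)k(\tau)$, which
tends to infinity as $r\to0$. Thus a concentration may stand still, but it
cannot travel.

Let $\Omega$ be either $\T^2$ or a bounded open subset of $\R^2$, and let
$\ip{\cdot,\cdot}$ be the inner product in $L_2(\Omega)$. A divergence-free
field $u\in L_2\bigl((0,T);L_2(\Omega)^2\bigr)$ is a \emph{weak solution} of
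\eqref{eq:main} on $\Omega\times[0,T)$ if
\begin{equation}\label{eq:weak}
\int_0^T\Bigl(\ip{\beta(u-u_0)+k*(u-u_0),\partial_t\varphi}
 +\ip{u\otimes u,\nabla\varphi}+\nu\ip{u,\Delta\varphi}\Bigr)dt=0
\end{equation}
for every divergence-free $\varphi\in C_c^\infty\bigl(\Omega\times[0,T)\bigr)^2$.
It is \emph{global} if this holds for all $T$.

For the equations without memory, DiPerna and Majda \cite{DM87,DM88} asked
whether the flows obtained from \eqref{eq:data} by smoothing the data, or by
adding viscosity, converge to a weak solution of the Euler equations. The
\emph{a priori} bounds give only weak convergence in $L_2$, so any concentrations
must cancel in the nonlinear term. Delort \cite{Delort} proved that they do when
$\omega_0$ has one sign; see Majda \cite{Majda} for the viscous approximation, and
\cite{LNX} for data with a mirror symmetry. For general signs, cancellation is
known for steady flows \cite{DM88,Schochet}, and for unsteady flows under
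additional hypotheses on the concentration set \cite{Alinhac,Schochet,Zheng}. The
influence of extra regularity in time on that set is discussed in \cite{LL}, and
Kortum \cite{Kortum} used a bound on a time derivative to apply the steady
argument to a liquid crystal model. Two recent preprints \cite{Sheets,SiranLi}
announce the existence of weak solutions of the classical Euler equations without
a sign condition. However, we know of no theorem that identifies all limits of
the natural approximations for general signed data, with or without memory. We
answer this question for \eqref{eq:main}, for every kernel satisfying
\eqref{eq:k} and with no hypothesis beyond \eqref{eq:data}. Our argument does not
cover $k=0$.

The smooth approximations must first be shown to exist. The theory of the
time-fractional Navier--Stokes equations in \cite{CNP,ZhouPeng} needs $\nu>0$,
and we are not aware of an earlier global result for $\nu=0$. When $\beta=0$, the
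classical two-dimensional argument \cite{MB,Wolibner} fails. It leads to an
inequality $\partial_t^\alpha y\le Cy\log y$ for a H\"older or Sobolev norm $y$,
and for $\alpha<1$ this inequality permits blow-up in finite time \cite{BO}. We
instead propagate a logarithmic modulus of continuity, which obeys a linear
inequality.

Section~\ref{sec:prelim} collects the properties of the memory term and a lemma
on time-independent fields. In Section~\ref{sec:delay} we truncate the kernel,
which turns the memory into a delay, and prove estimates that are uniform in the
truncation and in the viscosity. These yield a unique global smooth solution in
Section~\ref{sec:smooth} (Theorems \ref{thm:smooth} and \ref{thm:unique}).
Section~\ref{sec:weak} contains the main results: the cancellation of
concentrations (Theorem~\ref{thm:cancel}) and the convergence of the
approximations for vortex sheets of mixed sign (Theorem~\ref{thm:sheet}).

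\section{Preliminaries and notations}\label{sec:prelim}
For $\delta\ge0$ put $k_\delta(t)=k(\max\{t,\delta\})$ and $m_\delta=-k_\delta'$.
Thus $k_0=k$, and $m_\delta$ equals $m$ on $(\delta,\infty)$ and zero on
$(0,\delta)$. If $\delta>0$, then
\begin{equation}\label{eq:weights}
k_\delta(t)+\int_0^tm_\delta(s)\,ds=k(\delta)\quad\text{for $t\ge0$.}
\end{equation}
Let $X$ be a separable real Hilbert space, and write $\|\cdot\|_T$ for the norm
in $L_2\bigl((0,T);X\bigr)$. Given $b\ge0$ and $\delta\ge0$, we define for
$\phi\in C^1\bigl([0,T];X\bigr)$
\[
\Lo\phi=\Lo_{b,\delta}\phi=b\phi'+\partial_t\bigl(k_\delta*(\phi-\phi(0))\bigr)
=b\phi'+k_\delta*\phi'.
\]
Since $tk(t)\to0$ as $t\to0$, integration by parts gives, for $t>0$,
\begin{equation}\label{eq:L}
\Lo\phi(t)=b\phi'(t)+k_\delta(t)\bigl(\phi(t)-\phi(0)\bigr)
 +\int_0^tm_\delta(t-s)\bigl(\phi(t)-\phi(s)\bigr)\,ds.
\end{equation}
For $\phi\in L_2\bigl((0,T);X\bigr)$ and $\phi_0\in X$, the associated quadratic
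functional is
\[
\D_\delta(\phi,\phi_0,T)=\int_0^T\Bigl(k_\delta(t)\|\phi(t)-\phi_0\|^2
 +\int_0^tm_\delta(t-s)\|\phi(t)-\phi(s)\|^2\,ds\Bigr)dt.
\]
As $\delta$ decreases to zero, $\D_\delta$ increases to $\D_0$. The left side of
\eqref{eq:D} is $\D_0(u,u_0,T)$.

The first lemma is well known; see Zacher \cite{Zacher} and Alikhanov
\cite{Alikhanov}.

\begin{lemma}\label{lem:energy}
If $\phi\in C^1\bigl([0,T];X\bigr)$ and $z=\|\phi\|^2$, then
$\Lo z\le2\ip{\Lo\phi,\phi}$ and, for $0<t\le T$,
\begin{equation}\label{eq:identity}
2\int_0^t\ip{\Lo\phi,\phi}\,ds=b\bigl(z(t)-z(0)\bigr)
 +\bigl(k_\delta*(z-z(0))\bigr)(t)+\D_\delta\bigl(\phi,\phi(0),t\bigr).
\end{equation}
If $X=\R$ and $\eta\in C^1(\R)$ is convex, then
$\Lo\eta(\phi)\le\eta'(\phi)\Lo\phi$.
\end{lemma}
\begin{proof}
Insert $2\ip{f-g,f}=\|f\|^2-\|g\|^2+\|f-g\|^2$ in \eqref{eq:L}. This shows that
$2\ip{\Lo\phi,\phi}-\Lo z$ is the integrand of $\D_\delta$, and
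\eqref{eq:identity} follows by integration. For the last assertion, use
$\eta(f)-\eta(g)\le\eta'(f)(f-g)$ in \eqref{eq:L}.
\end{proof}

The next lemma plays the role of a fractional Gronwall inequality.

\begin{lemma}\label{lem:gronwall}
Let $z\in C^1[0,T]$.
\begin{enumerate}
\item If $\Lo z\le0$ on $(0,T]$, then $z\le z(0)$.
\item Let $A>0$, $\gamma>0$, $\delta\le1/\gamma$ and $z(0)\le A/2$. If
$z(s)\le Ae^{\gamma s}$ on $[0,t]$, with equality at $s=t$, then
$\Lo z(t)\ge\tfrac12k(1/\gamma)z(t)$.
\item Let $A$, $\gamma$, $\delta$ and $z(0)$ be as in part 2. If $\Lo z\le Cz$ on
$(0,T]$ and $k(1/\gamma)>2C$, then $z(t)<Ae^{\gamma t}$ on $[0,T]$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the maximum of $z$ exceeds $z(0)$, then at a maximum point all three terms in
\eqref{eq:L} are nonnegative and the second is positive. This proves part 1.

In part 2 we have $t>0$, $z'(t)\ge0$ and $z(t)-z(0)\ge z(t)/2$. Also
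$z(t)-z(s)\ge(1-e^{-\gamma(t-s)})z(t)$, which is nonnegative, and is at least
$z(t)/2$ when $t-s\ge1/\gamma$. Hence
\[
\Lo z(t)\ge\frac{z(t)}2\Bigl(k_\delta(t)
 +\int_{1/\gamma}^{\max\{t,1/\gamma\}}m(s)\,ds\Bigr)
 \ge\frac{z(t)}2\,k(1/\gamma).
\]
Part 3 follows by applying part 2 at the first time when $z(t)=Ae^{\gamma t}$.
\end{proof}

We now show that a bound on $\D_\delta$ forces $\phi$ to be close to a step
function of time. Divide $(0,T)$ into $j$ equal intervals
$I_{j,1},\dots,I_{j,j}$, and let $P_j\phi$ be equal on each interval to the mean
of $\phi$ over that interval. Thus $P_j$ is an orthogonal projection in
$L_2\bigl((0,T);X\bigr)$, and $P_j$ tends strongly to the identity.

\begin{lemma}\label{lem:step}
For each $\delta>0$ there are numbers $\epsilon_{\delta,j}$, depending also on
$k$ and $T$ and tending to zero as $j\to\infty$, such that
\[
\|\phi-P_j\phi\|_T\le\Bigl(\frac{\D_\delta(\phi,\phi_0,T)}{k(\delta)}\Bigr)^{1/2}
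 +\epsilon_{\delta,j}\bigl(\|\phi\|_T+\|\phi_0\|\bigr)
\]
for all $\phi\in L_2\bigl((0,T);X\bigr)$ and $\phi_0\in X$.
\end{lemma}
\begin{proof}
Put $\tilde\phi=(k_\delta\phi_0+m_\delta*\phi)/k(\delta)$. By \eqref{eq:weights},
$\phi(t)-\tilde\phi(t)$ is an average of the differences $\phi(t)-\phi_0$ and
$\phi(t)-\phi(s)$. Jensen's inequality therefore gives
$\|\phi-\tilde\phi\|_T^2\le\D_\delta(\phi,\phi_0,T)/k(\delta)$.

Convolution with $m_\delta\in L_1(0,T)$ is compact on $L_2(0,T)$, since it is a
norm limit of convolutions with bounded kernels. Hence the norm of the operator
$\psi\mapsto(I-P_j)(m_\delta*\psi)$ on $L_2(0,T)$ tends to zero. Expansion in an
orthonormal basis of $X$ shows that its norm on $L_2\bigl((0,T);X\bigr)$ is no
larger. Also $(I-P_j)k_\delta\to0$ in $L_2(0,T)$. It remains to note that
$\|(I-P_j)\phi\|_T\le\|\phi-\tilde\phi\|_T+\|(I-P_j)\tilde\phi\|_T$.
\end{proof}

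The trace-free part of $v\otimes v$ is encoded by the complex number
$q(v)=(v_1-iv_2)^2$. Indeed, if $\nabla\cdot\varphi=0$, then
\begin{equation}\label{eq:q}
(v\otimes v):\nabla\varphi=\Re\bigl(q(v)\Lambda\varphi\bigr),\qquad
\Lambda\varphi=\partial_1\varphi_1
 +\tfrac i2(\partial_1\varphi_2+\partial_2\varphi_1).
\end{equation}
The following lemma does not involve time. It is a form of the observation
underlying the work of Delort \cite{Delort} and Schochet \cite{Schochet}, and we
include a proof.

\begin{lemma}\label{lem:atoms}
Let $v_n$ be divergence-free fields with $v_n\rightharpoonup0$ in
$L_2(\Omega)^2$ and $\curl v_n$ bounded in $\M(\Omega)$. Then $v_n\to0$ in
$L_1(\Omega)^2$. If $q(v_n)$ converges weak-$*$ to a complex measure $\sigma$,
then $\sigma$ is concentrated on a countable set.
\end{lemma}
\begin{proof}
Both claims are local; for the first, this follows from the $L_2$ bound. So we
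work in a small disc $B$ with $\overline B\subset\Omega$, regarded as a subset of
$\mathbb{C}$. Take a smooth cutoff $\chi$ equal to $1$ on $B$ and supported in a
slightly larger disc, and put $f_n=\chi(v_{n,1}-iv_{n,2})$. With
$\bar\partial=\tfrac12(\partial_1+i\partial_2)$,
\[
h_n:=\bar\partial f_n=-\tfrac i2\chi\curl v_n+(v_{n,1}-iv_{n,2})\bar\partial\chi
\]
is bounded in total variation. We mollify $f_n$ on a scale so small that it
changes by at most $1/n$ in $L_2$. This affects neither claim, so we may assume
that $f_n$ and $h_n$ are smooth and supported in a fixed compact set. Then
\[
f_n=\mathcal{C}h_n,\qquad
\mathcal{C}h(x)=\frac1\pi\int\frac{h(y)}{x-y}\,dy,
\]
where $dy$ is area measure. The kernel is locally integrable, so $f_n$ is
relatively compact in $L_1(B)$ by the Kolmogorov--Riesz theorem. This proves the
first claim.

As measures, $h_n\rightharpoonup0$, and along a subsequence
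$|h_n|\rightharpoonup\lambda$ for a finite measure $\lambda$. Let
$\phi\in C_c^\infty(B)$ and $\Phi=\mathcal{C}\phi$, so that $\Phi$ is smooth and
$\bar\partial\Phi=\phi$. By Fubini's theorem and partial fractions,
\[
\int\phi f_n^2\,dx=-\frac1\pi\iint\frac{\Phi(y)-\Phi(z)}{y-z}\,
 h_n(y)h_n(z)\,dy\,dz.
\]
Taylor's formula gives
\[
\frac{\Phi(y)-\Phi(z)}{y-z}=\partial\Phi(y)
 +\phi(y)\frac{\bar y-\bar z}{y-z}+O(|y-z|).
\]
Let $0\le\theta_\rho(y,z)\le1$ be continuous, equal to $1$ for $|y-z|\le\rho$ and
to $0$ for $|y-z|\ge2\rho$. If we subtract
$\theta_\rho\phi(y)(\bar y-\bar z)/(y-z)$ from the difference quotient, the
remainder extends continuously to the diagonal. Since
$h_n\otimes h_n\rightharpoonup0$ and
$|h_n|\otimes|h_n|\rightharpoonup\lambda\otimes\lambda$, we obtain
\[
\Bigl|\int\phi\,d\sigma\Bigr|\le\frac1\pi\iint\theta_\rho(y,z)|\phi(y)|\,
 d\lambda(y)\,d\lambda(z).
\]
As $\rho\to0$, the right side tends to
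$\pi^{-1}\sum_y|\phi(y)|\lambda(\{y\})^2$. Hence $\sigma|_B$ is concentrated on
the atoms of $\lambda$.
\end{proof}

Finally, we introduce the modulus of continuity
$\mu(r)=\bigl(\log(e+1/r)\bigr)^{-2}$. It is increasing, and
\begin{equation}\label{eq:mu}
r\log(e+1/r)\,\mu'(r)=\frac{2\mu(r)}{1+er}\le2\mu(r),\qquad
\int_0^1\frac{\mu(r)}r\,dr<\infty.
\end{equation}
Regarding functions on $\T^2$ as periodic functions on $\R^2$, we put
$[w]_\mu=\sup_{x\ne y}|w(x)-w(y)|/\mu(|x-y|)$.

\begin{lemma}\label{lem:BS}
There are constants $C_0$ and $C_\ell$, $\ell=1,2,\dots$, such that every smooth
divergence-free field $v$ on $\T^2$, with $w=\curl v$, satisfies
\begin{gather}
|v(x)-v(y)|\le C_0\|w\|_\infty\,r\log(e+1/r),\qquad r=|x-y|,\label{eq:LL}\\
\|\nabla v\|_\infty\le C_0\bigl(\|w\|_\infty+[w]_\mu\bigr),\label{eq:Dini}\\
|\ip{(v\cdot\nabla)v,v}_{H^\ell}|\le C_\ell\|\nabla v\|_\infty\|v\|_{H^\ell}^2.
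\label{eq:Hl}
\end{gather}
\end{lemma}
\begin{proof}
The estimates \eqref{eq:LL} and \eqref{eq:Hl} are standard
\cite[Chapters 3 and 8]{MB}. By the Biot--Savart law, $\nabla v(x)$ is, up to
terms bounded by $C\|w\|_\infty$, a principal value integral of $w(y)$ over
$|x-y|<1/2$ against a kernel of size $|x-y|^{-2}$ with mean zero on circles.
Subtracting $w(x)$ and using \eqref{eq:mu} gives \eqref{eq:Dini}.
\end{proof}

\section{The delayed equation}\label{sec:delay}
In this section $u_0$ is smooth and divergence-free on $\T^2$, $0<\delta\le1$,
and $\Lo=\Lo_{b,\delta}$ with $b=\beta+\delta>0$. We approximate \eqref{eq:main}
by
\begin{equation}\label{eq:delay}
\Lo v+(v\cdot\nabla)v+\nabla p=\nu\Delta v,\qquad\nabla\cdot v=0,\qquad v(0)=u_0.
\end{equation}
We shall use the classical global existence theorem in two dimensions
\cite[Chapter 3]{MB} in the following form. Let $b>0$, $a\ge0$ and $\nu\ge0$, and
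let $F$ be continuous on a compact time interval with values in every
$H^\ell(\T^2)^2$. For each smooth divergence-free initial velocity, the system
\begin{equation}\label{eq:classical}
b\,\partial_tv+av+(v\cdot\nabla)v+\nabla p=\nu\Delta v+F,\qquad\nabla\cdot v=0,
\end{equation}
has a unique solution $v$ on that interval which is $C^1$ in time with values in
every $H^\ell$. (The terms $av$ and $F$ do not affect the usual proof by local
existence, the maximum principle for the vorticity and the Beale--Kato--Majda
criterion.)

\begin{theorem}\label{thm:delay}
Problem \eqref{eq:delay} has a unique solution $v$ that belongs to
$C^1\bigl([0,\infty);H^\ell\bigr)$ for every $\ell$.
\end{theorem}
\begin{proof}
By \eqref{eq:weights} and \eqref{eq:L}, the equation is \eqref{eq:classical} with
$a=k(\delta)$ and $F=k_\delta u_0+m_\delta*v$. Because $m_\delta$ vanishes on
$(0,\delta)$, the force $F(t)$ involves $v(s)$ only for $s\le t-\delta$. We can
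therefore solve successively on $[0,\delta]$, $[\delta,2\delta]$, and so on. The
force is continuous in time, so $\partial_tv$ is continuous across the junctions.
\end{proof}

The vorticity $w=\curl v$ satisfies
\begin{equation}\label{eq:vort}
\Lo w+v\cdot\nabla w=\nu\Delta w,\qquad w(0)=\omega_0.
\end{equation}
We next derive bounds for $v$ and $w$ that are uniform in $\delta$ and $\nu$.

\begin{lemma}\label{lem:basic}
For $t\ge0$ and $T>0$,
\begin{gather*}
\|v(t)\|\le\|u_0\|,\qquad\|w(t)\|_{L_1}\le\|\omega_0\|_{L_1},\qquad
\|w(t)\|_\infty\le\|\omega_0\|_\infty,\\
\D_\delta(v,u_0,T)\le\bigl(\beta+\delta+K(T)\bigr)\|u_0\|^2.
\end{gather*}
\end{lemma}
\begin{proof}
We have $\ip{\Lo v,v}=-\nu\|\nabla v\|^2\le0$. The first estimate follows from
Lemma~\ref{lem:energy} and part 1 of Lemma~\ref{lem:gronwall}, and the last from
\eqref{eq:identity}. If $\eta$ is smooth and convex, then
Lemma~\ref{lem:energy} and \eqref{eq:vort} give
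\[
\Lo\int\eta(w)\,dx\le\int\eta'(w)\Lo w\,dx=-\nu\int\eta''(w)|\nabla w|^2\,dx\le0,
\]
so $\int\eta(w(t))\,dx\le\int\eta(\omega_0)\,dx$. Take
$\eta(w)=(w^2+\epsilon)^{1/2}$ with $\epsilon\to0$, and $\eta(w)=w^{2n}$ with
$n\to\infty$.
\end{proof}

Dini and log-H\"older moduli of the vorticity are known to be propagated by the
classical Euler equations \cite{BdV,ChaeJeong}. To handle the memory and the
viscosity together, we use a first-contact argument of the kind employed by
Kiselev, Nazarov and Volberg \cite{KNV}.

\begin{lemma}\label{lem:modulus}
Choose $\gamma>0$ with $k(1/\gamma)>4C_0\|\omega_0\|_\infty$. If
$\delta\le1/\gamma$, then $[w(t)]_\mu\le2[\omega_0]_\mu e^{\gamma t}$ for
$t\ge0$.
\end{lemma}
\begin{proof}
Such a $\gamma$ exists by \eqref{eq:k}. Fix $A>2[\omega_0]_\mu$ and put
\[
Z(x,y,t)=\frac{w(x,t)-w(y,t)}{\mu(|x-y|)}\quad\text{for $x\ne y$},
\qquad Z(x,x,t)=0.
\]
This function is continuous, because $w$ is Lipschitz in $x$ and $r/\mu(r)\to0$
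as $r\to0$. By periodicity and the monotonicity of $\mu$, its supremum over
$(x,y)\in\R^2\times\R^2$ is attained in the compact set where $x\in[0,1]^2$ and
$|x-y|\le1$. That supremum is $[w(t)]_\mu$, which is therefore continuous in $t$.

Suppose there is a first time $t>0$ with $[w(t)]_\mu=Ae^{\gamma t}$. Let $(x,y)$
be a maximum point of $Z$ at that time, and put $r=|x-y|>0$, $\xi=(x-y)/r$ and
$z(s)=Z(x,y,s)$. The function
\[
(x',y')\mapsto w(x',t)-w(y',t)-z(t)\mu(|x'-y'|)
\]
has a maximum at $(x,y)$. Thus
$\nabla w(x,t)=\nabla w(y,t)=z(t)\mu'(r)\xi$. Translating both points by the same
vector shows also that $\Delta w(x,t)\le\Delta w(y,t)$. We subtract
\eqref{eq:vort} at $y$ from \eqref{eq:vort} at $x$ and use \eqref{eq:LL},
Lemma~\ref{lem:basic} and \eqref{eq:mu}:
\[
\mu(r)\Lo z(t)\le|v(x,t)-v(y,t)|\,z(t)\mu'(r)
 \le2C_0\|\omega_0\|_\infty\,\mu(r)z(t).
\]
On the other hand, $\Lo z(t)\ge\tfrac12k(1/\gamma)z(t)$ by part 2 of
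Lemma~\ref{lem:gronwall}. This contradicts the choice of $\gamma$. Hence
$[w(t)]_\mu<Ae^{\gamma t}$ for all $t$, and we let $A$ decrease to
$2[\omega_0]_\mu$.
\end{proof}

We can now control all spatial derivatives.

\begin{theorem}\label{thm:Hl}
For each $T>0$ and $\ell\ge1$ there are constants $C$ and $\delta_0>0$, depending
only on $k$, $u_0$, $T$ and $\ell$, such that $\|v(t)\|_{H^\ell}\le C$ for
$0\le t\le T$ and $\delta\le\delta_0$.
\end{theorem}
\begin{proof}
If $\delta\le1/\gamma$, then \eqref{eq:Dini} and Lemmas \ref{lem:basic} and
\ref{lem:modulus} give
\[
\|\nabla v(t)\|_\infty\le M:=C_0\bigl(\|\omega_0\|_\infty
 +2[\omega_0]_\mu e^{\gamma T}\bigr)\quad\text{for $0\le t\le T$.}
\]
Put $z=\|v\|_{H^\ell}^2$. By Lemma~\ref{lem:energy} with $X=H^\ell$, and by
\eqref{eq:Hl},
\[
\Lo z\le2\ip{\Lo v,v}_{H^\ell}\le2C_\ell Mz.
\]
Choose $\gamma_\ell\ge\max\{\gamma,1\}$ with $k(1/\gamma_\ell)>4C_\ell M$, and
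put $\delta_0=1/\gamma_\ell$. Part 3 of Lemma~\ref{lem:gronwall} yields
$z(t)\le2z(0)e^{\gamma_\ell t}$.
\end{proof}

\section{The smooth solution}\label{sec:smooth}
We now remove the truncation.

\begin{theorem}\label{thm:smooth}
Assume \eqref{eq:k}, let $\beta\ge0$ and $\nu\ge0$, and let $u_0$ be smooth and
divergence-free on $\T^2$. Then \eqref{eq:main} has a global weak solution $u$
with the following properties.
\begin{enumerate}
\item $u\in L_\infty\bigl((0,T);H^\ell\bigr)$ for all $T$ and $\ell$, with a
bound independent of $\beta$ and $\nu$.
\item $\|u(t)\|\le\|u_0\|$ and $\|\omega(t)\|_{L_1}\le\|\omega_0\|_{L_1}$ for
almost every $t$.
\item The energy bound \eqref{eq:D} holds for every $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $v_n$ solve \eqref{eq:delay} with $\delta=\delta_n\to0$, and fix $T$. For any
$\delta>0$ and all large $n$, Lemma~\ref{lem:basic} gives
\[
\D_\delta(v_n,u_0,T)\le\D_{\delta_n}(v_n,u_0,T)
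 \le\bigl(\beta+\delta_n+K(T)\bigr)\|u_0\|^2.
\]
Since $k(\delta)\to\infty$ as $\delta\to0$, Lemma~\ref{lem:step} shows that
\[
\lim_{j\to\infty}\limsup_{n\to\infty}\|v_n-P_jv_n\|_T=0.
\]
For fixed $j$, the sequence $P_jv_n$ is relatively compact in
$L_2\bigl((0,T);L_2\bigr)$, by Theorem~\ref{thm:Hl} and Rellich's theorem. Hence
so is $v_n$. A diagonal subsequence converges in this space for every $T$ to a
function $u$. We may assume that $v_n(t)\to u(t)$ in $L_2$ for almost every $t$,
and then in every $H^\ell$ by interpolation.

The function $v_n$ satisfies \eqref{eq:weak} with $\beta+\delta_n$ and
$k_{\delta_n}$ in place of $\beta$ and $k$. As $k_{\delta_n}\to k$ in $L_1(0,T)$,
the limit $u$ satisfies \eqref{eq:weak}. Properties 1 and 2 follow from
Theorem~\ref{thm:Hl} and Lemma~\ref{lem:basic}. Fatou's lemma gives
$\D_\delta(u,u_0,T)\le(\beta+K(T))\|u_0\|^2$ for each $\delta>0$, and property 3
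follows by monotone convergence.
\end{proof}

\begin{theorem}\label{thm:unique}
Under the assumptions of Theorem~\ref{thm:smooth}, there is only one weak
solution on $\T^2\times[0,T)$ that belongs to $L_\infty\bigl((0,T);H^3\bigr)$.
\end{theorem}
\begin{proof}
Let $u$ and $\tilde u$ be two such solutions. Put $d=u-\tilde u$ and
\[
g=\nu\Delta d-\mathbb{P}\bigl[(u\cdot\nabla)d+(d\cdot\nabla)\tilde u\bigr]
 \in L_\infty\bigl((0,T);L_2\bigr),
\]
where $\mathbb{P}$ is the orthogonal projection onto divergence-free fields. By
\eqref{eq:weak}, $\beta d+k*d=1*g$. Moreover $\ip{g,d}\le M\|d\|^2$, where $M$ is
an upper bound for $|\nabla\tilde u|$.

Let $\rho_\epsilon\ge0$ be a mollifier supported in $(0,\epsilon)$. Then
$d_\epsilon=\rho_\epsilon*d$ is smooth in time, $d_\epsilon(0)=0$ and
$\Lo_{\beta,0}d_\epsilon=\rho_\epsilon*g$. By \eqref{eq:identity},
\[
\bigl(k*\|d_\epsilon\|^2\bigr)(t)
 \le2\int_0^t\ip{\rho_\epsilon*g,d_\epsilon}\,ds.
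\]
Let $\epsilon\to0$ and put $y=\|d\|^2$. Fatou's lemma gives
$(k*y)(t)\le2M\int_0^ty\,ds$ for $0<t\le T$. Choose $h>0$ with $k(h)>2M$. If $y$
vanishes on $(0,t_0)$ and $t=\min\{t_0+h,T\}$, then
$k(h)\int_{t_0}^ty\,ds\le2M\int_{t_0}^ty\,ds$, so $y$ vanishes on $(0,t)$.
Starting from $t_0=0$, we reach $T$ in finitely many steps.
\end{proof}

\section{The weak solution}\label{sec:weak}
We turn to sequences for which only the energy and the vorticity mass are under
control. Let $\Omega$ be $\T^2$ or a bounded open subset of $\R^2$, and let $u_n$
be divergence-free fields such that
\begin{gather}
u_n\rightharpoonup u\ \text{ in }L_2\bigl((0,T);L_2(\Omega)^2\bigr),\qquad
u_{0,n}\rightharpoonup u_0\ \text{ in }L_2(\Omega)^2,\label{eq:H1}\\
\sup_n\Bigl(\D_0(u_n,u_{0,n},T)+\int_0^T\|\curl u_n(t)\|_{\M(\Omega)}\,dt\Bigr)
 <\infty.\label{eq:H2}
\end{gather}
The first step, which does not use the equation, shows that the defect in the
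nonlinear term sits at countably many points that do not depend on time.

\begin{lemma}\label{lem:pinned}
Assume \eqref{eq:k}, \eqref{eq:H1} and \eqref{eq:H2}, and put $d_n=u_n-u$. Then
$d_n\to0$ in $L_p\bigl(\Omega\times(0,T)\bigr)$ for $1\le p<2$. If $\Sigma$ is a
weak-$*$ limit point of the measures $q(d_n)\,dx\,dt$ on $\Omega\times[0,T]$,
then there is a countable set $S\subset\Omega$ such that $\Sigma$ is concentrated
on $S\times(0,T)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:step} to $u_n$, first choosing $\delta$ small and then $j$
large. Since $\D_\delta\le\D_0$ and $P_ju\to u$, we find that
\begin{equation}\label{eq:equi}
\eta_j:=\sup_n\|d_n-P_jd_n\|_T\to0\quad\text{as $j\to\infty$.}
\end{equation}
Let $d_{n,j,i}$ be the mean of $d_n$ over $I_{j,i}$. For fixed $j$ and $i$, these
fields are divergence-free and converge weakly to zero in $L_2(\Omega)^2$. By
\eqref{eq:H2}, the curl of the mean of $u_n$ is bounded in $\M(\Omega)$, and so
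the curl of the mean of $u$ also belongs to $\M(\Omega)$. Thus
Lemma~\ref{lem:atoms} applies to $d_{n,j,i}$.

In particular $P_jd_n\to0$ in $L_1$ for each $j$. By \eqref{eq:equi}, $d_n\to0$
in $L_1$, and hence in $L_p$ for $p<2$.

Now pass to a subsequence along which $q(d_n)\rightharpoonup\Sigma$ and, by a
diagonal argument, $q(d_{n,j,i})\rightharpoonup\sigma_{j,i}$ for all $j$ and $i$.
By Lemma~\ref{lem:atoms}, all the measures $\sigma_{j,i}$ are concentrated on one
countable set $S$. Consequently
\[
q(P_jd_n)\rightharpoonup\Sigma_j:=\sum_{i=1}^j\sigma_{j,i}\otimes
 \bigl(\mathbf{1}_{I_{j,i}}\,dt\bigr),
\]
and $\Sigma_j$ is concentrated on $S\times(0,T)$. Since
$|q(f)-q(g)|\le|f-g|(|f|+|g|)$, the lower semicontinuity of the total variation
gives
\[
|\Sigma-\Sigma_j|\bigl(\Omega\times[0,T]\bigr)\le2\eta_j\sup_n\|d_n\|_T.
\]
The right side tends to zero, so $\Sigma$ too is concentrated on $S\times(0,T)$.
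\end{proof}

The equation now removes the defect one point at a time, by a scaling argument
of the type used for steady flows in \cite{DM88,Schochet}.

\begin{theorem}\label{thm:cancel}
Assume \eqref{eq:k} and let $\beta\ge0$. Let $u_n$ be a weak solution of
\eqref{eq:main} on $\Omega\times[0,T)$ with initial velocity $u_{0,n}$ and
viscosity $\nu_n\ge0$. If $\nu_n\to\nu$ and if \eqref{eq:H1} and \eqref{eq:H2}
hold, then
\begin{enumerate}
\item $u_n\to u$ in $L_p\bigl(\Omega\times(0,T)\bigr)$ for $1\le p<2$;
\item $u_{n,1}u_{n,2}\rightharpoonup u_1u_2$ and
$u_{n,1}^2-u_{n,2}^2\rightharpoonup u_1^2-u_2^2$, weak-$*$ as measures on
$\Omega\times[0,T]$;
\item $u$ is a weak solution with initial velocity $u_0$ and viscosity $\nu$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part 1 is contained in Lemma~\ref{lem:pinned}. Let $\Sigma$ and $S$ be as in that
lemma, and pass to the corresponding subsequence. The difference
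$q(u_n)-q(u)-q(d_n)$ is bilinear in $u$ and $d_n$, so it tends to zero weakly in
$L_1$. Therefore $q(u_n)\rightharpoonup q(u)+\Sigma$.

Denote the left side of \eqref{eq:weak}, for $u$, $u_0$ and $\nu$, by
$W(\varphi)$. Convolution with $k$ is bounded on $L_2\bigl((0,T);L_2\bigr)$, so
the linear terms in the weak formulation for $u_n$ converge by \eqref{eq:H1}.
Using \eqref{eq:q} for the quadratic term, we obtain
\begin{equation}\label{eq:defect}
W(\varphi)+\Re\int\Lambda\varphi\,d\Sigma=0
\end{equation}
for every admissible test function $\varphi$.

Fix $a\in S$, a real function $\zeta\in C_c^\infty(0,T)$ and $c\in\{1,i\}$. Write
$\nabla^\perp=(-\partial_2,\partial_1)$. Since
\[
\Lambda\nabla^\perp\Psi=-\partial_1\partial_2\Psi
 +\tfrac i2(\partial_1^2\Psi-\partial_2^2\Psi),
\]
there is a real smooth $\Psi$, supported in the unit disc, with
$\Lambda\nabla^\perp\Psi(0)=c$. For small $r>0$, the field
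\[
\varphi_r(x,t)=r\,\zeta(t)\,(\nabla^\perp\Psi)\bigl((x-a)/r\bigr)
\]
is an admissible test function supported in $B_r(a)\times(0,T)$, and
\[
\|\partial_t\varphi_r\|_T\le Cr^2,\qquad|\nabla\varphi_r|\le C,\qquad
\|\Delta\varphi_r\|_T\le C.
\]
Put $E(r)=\int_0^T\int_{B_r(a)}|u|^2\,dx\,dt$, which tends to zero with $r$
because $u\in L_2$. Then
\[
|W(\varphi_r)|\le Cr^2+CE(r)+C\nu E(r)^{1/2}\to0.
\]
The functions $\Lambda\varphi_r$ are uniformly bounded, and converge pointwise to
$c\zeta(t)$ for $x=a$ and to zero for $x\ne a$. By \eqref{eq:defect} and dominated
convergence,
\[
\Re\Bigl(c\int_{\{a\}\times(0,T)}\zeta\,d\Sigma\Bigr)=0.
\]
As $c$ and $\zeta$ are arbitrary, the restriction of $\Sigma$ to
$\{a\}\times(0,T)$ is zero. The set $S$ is countable, so $\Sigma=0$.

Every weak-$*$ limit point of the bounded sequence $q(d_n)$ is therefore zero.
This proves part 2 for the whole sequence, and part 3 follows from
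\eqref{eq:defect}.
\end{proof}

The smooth solutions of Section~\ref{sec:smooth} satisfy \eqref{eq:H2}
automatically, which gives our result on vortex sheets. It covers both the
smoothing of the data ($\nu_n=0$) and the vanishing viscosity limit
($\nu_n>0$).

\begin{theorem}\label{thm:sheet}
Assume \eqref{eq:k}, let $\beta\ge0$, and let $u_0$ satisfy \eqref{eq:data}. Let
$u_{0,n}$ be smooth divergence-free fields with
\[
u_{0,n}\to u_0\ \text{ in }L_2(\T^2)^2,\qquad\|\curl u_{0,n}\|_{L_1}\le N.
\]
Let $\nu_n\ge0$ tend to zero, and let $u_n$ be the corresponding solutions from
Theorem~\ref{thm:smooth}. Then $u_n$ is bounded in
$L_\infty\bigl((0,\infty);L_2\bigr)$, and every weak-$*$ limit point $u$ has the
following properties.
\begin{enumerate}
\item $u$ is a global weak solution of \eqref{eq:main} with $\nu=0$.
\item The corresponding subsequence converges to $u$ in
$L_p\bigl(\T^2\times(0,T)\bigr)$ for all $T$ and $1\le p<2$.
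\item $\|u(t)\|\le\|u_0\|$ and $\|\omega(t)\|_{\M}\le N$ for almost every $t$.
\item The energy bound \eqref{eq:D} holds for every $T$.
\end{enumerate}
In particular, every datum \eqref{eq:data} admits such a solution with
$N=\|\omega_0\|_{\M}$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:smooth} gives the bound in $L_\infty(L_2)$, and also
\eqref{eq:H2} for every $T$. Properties 1 and 2 then follow from
Theorem~\ref{thm:cancel}. Along a further subsequence, $u_n(t)\to u(t)$ in $L_1$
for almost every $t$, and hence weakly in $L_2$. Property 3 follows from the weak
lower semicontinuity of the two norms. The same argument applies to the norms of
$u_n(t)-u_n(s)$ and $u_n(t)-u_{0,n}$, so Fatou's lemma gives property 4. For the
last assertion, take $u_{0,n}$ to be mollifications of $u_0$.
\end{proof}

\begin{remark}
Strong convergence in $L_2$ cannot be added to Theorem~\ref{thm:cancel}. The
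fields \eqref{eq:blob} with $c=0$ are steady solutions of \eqref{eq:main} with
$\nu=0$. As $r\to0$ they satisfy \eqref{eq:H1} and \eqref{eq:H2} with $u=0$, yet
their energy is constant. We do not know whether the convergence is strong in
Theorem~\ref{thm:sheet}, where the data converge strongly, and we make no claim
of uniqueness for data of the form \eqref{eq:data}.
\end{remark}

\begin{remark}
The singularity of $k$ enters the proof of Theorem~\ref{thm:cancel} only through
\eqref{eq:equi}. The theorem therefore remains true for the classical equations
($\beta=1$, $k=0$) if the bound on $\D_0$ is replaced by the hypothesis
\eqref{eq:equi}. The moving vortices \eqref{eq:blob} show that this hypothesis
does not follow from the bounds on energy and vorticity mass.
\end{remark}

\begin{remark}
Theorem~\ref{thm:cancel} involves no boundary condition. It applies in the
interior of a bounded domain to no-slip solutions that obey \eqref{eq:D},
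provided their vorticities are bounded in $L_1\bigl(\Omega'\times(0,T)\bigr)$ for
each relatively compact subdomain $\Omega'$. The corresponding result without
memory \cite{CLNV} assumes in addition that the vorticity does not concentrate.
\end{remark}

\end{document}
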